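\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\qlm}{Q_{\lambda,\mu}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newenvironment{remark}{\par\smallskip\noindent\textbf{Remark.}\ }{\par\smallskip}
\newenvironment{proof}{\par\smallskip\noindent\textit{Proof: }\ }{\hfill$\Box$\par\smallskip}

\begin{document}

\title{Connected sums and the integrality of\\ Homfly $(1,1)$-tangle invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morton proved that the Homfly polynomial of a knot decorated by an eigenvector of the meridian map becomes an integer Laurent polynomial in two variables after division by its value on the unknot. We give a short proof. The powers of this quotient are the corresponding quotients for the connected sums of copies of the knot. They have a common denominator, because the number of components of a satellite does not depend on the companion knot. Unique factorisation then forces the quotient to be integral. The argument also applies to links and to the Kauffman polynomial.
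\end{abstract}

\section*{Introduction}

A framed knot $K$ and an element $Q$ of the Homfly skein of the annulus give a satellite invariant $P(K*Q)$, which is a rational function of two variables $v$ and $s$. When $Q$ is an eigenvector of the meridian map these are the colored Homfly invariants, indexed by pairs of partitions \cite{MortonHadji,HadjiMorton}. They specialise to the quantum $sl(N)$ invariants for irreducible modules, whose integrality is covered by work of Le \cite{Le}. In two variables $P(K*Q)$ does have denominators. Morton \cite{Morton} showed that they all disappear on dividing by the value for the zero-framed unknot $U$, which gives the \emph{$(1,1)$-tangle invariant} of $K$.

\begin{theorem}[Morton]
Suppose that $Q$ is an eigenvector of the meridian map. For every framed knot $K$ the quotient $a_K=P(K*Q)/P(U*Q)$ belongs to $\Z[v^{\pm1},s^{\pm1}]$.
\end{theorem}
\setcounter{theorem}{0}

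Morton starts from the fact that the eigenspaces of the meridian map are $1$-dimensional \cite{MortonHadji}, which makes $a_K$ an eigenvalue of an operator $T_K$ on the skein \cite{HadjiMorton}. He then computes this eigenvalue. He resolves a parallel of $K$ integrally in an algebra of mixed tangles, passes to the quotient by an ideal, evaluates the surviving braids by a factorisation of the Hecke algebra idempotents of \cite{AistonMorton}, and compares the result with the leading term of $Q$. Zhu refined the theorem to control the parity of the exponents, first by building on Morton's result \cite{Zhu1} and then by a proof which again uses resolutions of tangles and the idempotents \cite{Zhu2}.

We keep the same starting point and dispense with the computation. The $m$th power of $a_K$ is the invariant of the connected sum of $m$ copies of $K$, so a pole of $a_K$ would produce poles of arbitrarily high order in the satellite invariants of these sums. This cannot happen, since the denominator of the Homfly polynomial of a link is bounded in terms of its number of components alone.

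The ingredients are classical. The bound on denominators is due to Lickorish and Millett \cite{LM}, and is reproved as Lemma~\ref{bound}. Improving a bound by applying it to all powers is the familiar tensor power trick, and our last step is the usual proof that a unique factorisation domain is completely integrally closed. Only their application to Theorem~1 is offered as new.

\section{Homfly skeins and denominators}

\subsection*{The general setting}

Put $R=\Z[v^{\pm1},s^{\pm1}]$ and $z=s-s^{-1}$. The ring $R$ is a unique factorisation domain, and we write $\F$ for its field of fractions.

The \emph{skein} of an oriented $3$-manifold is the $\F$-vector space spanned by isotopy classes of framed oriented links, subject to two local relations. The first is
\[D_+-D_-=zD_0,\]
where the three links have a positive crossing, a negative crossing and the oriented smoothing at one place, and agree elsewhere. The second says that a positive curl can be removed at the cost of a factor $v^{-1}$. An orientation-preserving embedding of manifolds induces a linear map of skeins.

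The framed Homfly polynomial $P$ is a linear function on the skein of $S^3$. We give it the value $1$ on the empty link, so that a diagram of the $c$-component unlink with writhe $w$ has value $v^{-w}\delta^c$, where $\delta=(v^{-1}-v)/z$. The choice of normalisation has no effect on $a_K$.

We write $\CC$ for the skein of the thickened annulus, a solid torus $V$ placed in $S^3$ in the standard way. The inclusion of $V$ lets us apply $P$ to $\CC$, and $P(Q)=P(U*Q)$. Morton takes coefficients in a subring $\Lambda$ of $\F$. The skein of the annulus over $\Lambda$ is free \cite{Turaev} and so embeds in $\CC$. His eigenvectors are therefore among ours.

\subsection*{Denominators}

\begin{lemma}\label{bound}
If a framed link $D$ in $S^3$ has at most $c$ components then $z^cP(D)\in R$.
\end{lemma}

\begin{proof}
Use induction on the number of crossings in a diagram of $D$, for all $c$ at once. The claim holds for any diagram of an unlink, since $z\in R$ and $z\delta\in R$. Every diagram can be turned into one of these by switching crossings. Each switch changes $z^cP$ by $\pm z^{c+1}P(D_0)$, where the smoothed diagram $D_0$ has fewer crossings and at most $c+1$ components. This change lies in $R$ by induction.
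\end{proof}

\section{The meridian map}

The \emph{meridian map} $\varphi:\CC\to\CC$ adds to a link in $V$ one oriented loop which encircles it, running close to the boundary of a cross-sectional disc of $V$.

\subsection*{Satellites}

Cut $V$ along two cross-sectional discs into cylinders $V_0$ and $V_1$. Present $K$ as a $(1,1)$-tangle, that is, as a framed arc running through $V_1$ from end to end. Map $V_1$ onto a tube around this arc, following the framing and keeping the two end discs fixed, and use the identity on $V_0$. This defines an embedding of $V$ in itself, and hence a linear map $T_K:\CC\to\CC$. As in \cite{HadjiMorton,Morton}, the following properties come straight from the construction.

\begin{itemize}
\item[(a)] $P(T_KQ)=P(K*Q)$, since the image of a link $D$, viewed in $S^3$, is the satellite $K*D$.
\item[(b)] $T_K\varphi=\varphi T_K$, since the meridian loop can be placed in $V_0$, where the embedding is the identity.
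\item[(c)] $T_K$ takes a link to a link with the same number of components, since it is induced by an embedding.
\end{itemize}

\subsection*{Eigenvectors}

We quote one result, due to Morton and Hadji \cite{MortonHadji}; see also \cite{HadjiMorton}.
\begin{quote}
\emph{The skein $\CC$ has a basis $\{\qlm\}$, indexed by pairs of partitions, which consists of eigenvectors of $\varphi$ with pairwise distinct eigenvalues.}
\end{quote}
All we need from it is that every eigenspace of $\varphi$ has dimension $1$ over the field $\F$. This statement involves neither $K$ nor the ring $R$.

\subsection*{Integrality}

\begin{theorem}[Morton]\label{main}
Suppose that $Q$ is an eigenvector of the meridian map. For every framed knot $K$ the quotient $a_K=P(K*Q)/P(U*Q)$ belongs to $\Z[v^{\pm1},s^{\pm1}]$.
\end{theorem}

\begin{proof}
By (b) the map $T_K$ preserves the eigenspace $\F Q$ of $\varphi$. Thus $T_KQ=aQ$ for some $a\in\F$, and (a) gives $P(K*Q)=aP(Q)$. So $a=a_K$.

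Write $Q$ as a finite sum $\sum_i q_iD_i$, where the $D_i$ are links in $V$. Rescaling $Q$ does not change $a$, so we may assume that all $q_i$ lie in $R$. Choose $c$ so that every $D_i$ has at most $c$ components. By (c) the same is true of the links $T_K^mD_i$, for every $m\ge0$. Put $b=z^cP(Q)\ne0$. Lemma~\ref{bound} gives
\begin{equation}\label{powers}
a^m b\;=\;z^cP(T_K^mQ)\;=\;\sum_i q_i\,z^cP(T_K^mD_i)\;\in\;R
\qquad\text{for all } m\ge0 .
\end{equation}
In particular $b\in R$. Write $a=f/g$ with $f$ and $g$ coprime in $R$. By (\ref{powers}), $g^m$ divides the non-zero element $b$ for every $m$. Hence $g$ has no prime factor, so it is a unit and $a\in R$.
\end{proof}

\begin{remark}
The definition of $a_K$, here and in \cite{Morton}, presupposes the known fact that $P(U*Q)\ne0$. For completeness we recall a reason. The eigenvector $Q$ is a non-zero multiple of some $\qlm$. Write $Q_\rho=Q_{\rho,\emptyset}$ and $Q_\nu^*=Q_{\emptyset,\nu}$. The determinantal formula of \cite{HadjiMorton} expands as $Q_\lambda Q_\mu^*$ plus an integer combination of products $Q_\rho Q_\nu^*$ with $|\rho|<|\lambda|$ and $|\nu|<|\mu|$; see \cite{Koike} and \cite[(3.11)]{Zhu1}. The product places patterns in concentric annuli, so $P$ is multiplicative. The hook formula \cite{Aiston} states that
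\[P(Q_\rho)=P(Q_\rho^*)=\prod_{x\in\rho}\frac{v^{-1}s^{\mathrm{cn}(x)}-vs^{-\mathrm{cn}(x)}}{s^{\mathrm{hl}(x)}-s^{-\mathrm{hl}(x)}},\]
where $\mathrm{cn}(x)$ and $\mathrm{hl}(x)$ are the content and hook length of the cell $x$. This has degree exactly $|\rho|$ in $v$. Therefore $P(\qlm)$ has degree exactly $|\lambda|+|\mu|$ in $v$, and is not zero.
\end{remark}

\section{Some extensions}

\subsection*{Links}

Let $L$ be a framed link made up of a knot $K$ and $k$ further components, and write $L*Q$ for the result of decorating $K$ alone. Such invariants are also considered in \cite{Zhu1,Zhu2}.

\begin{theorem}
If $Q$ is an eigenvector of the meridian map then $z^kP(L*Q)/P(U*Q)\in R$.
\end{theorem}

\begin{proof}
Cut $K$ open to present $L$ as a tangle in $V_1$ with $k$ closed components. Define $T_L$ in the same way as $T_K$, adjoining these components to the image of each link. The analogues of (a) and (b) hold, so $T_LQ=aQ$ with $a=P(L*Q)/P(U*Q)$. With $D_i$, $c$ and $b$ as before, the link $T_L^mD_i$ has at most $c+mk$ components. Lemma~\ref{bound} now gives $(z^ka)^mb\in R$ for all $m\ge0$, and unique factorisation shows that $z^ka\in R$.
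\end{proof}

The factor $z^k$ is needed, since a split union of $U$ with $k$ further zero-framed unknots has quotient $\delta^k$.

\subsection*{The Kauffman polynomial}

Write $Y$ for the framed Kauffman polynomial of unoriented links. It satisfies
\[Y(D_+)-Y(D_-)=z\bigl(Y(D_0)-Y(D_\infty)\bigr),\]
where $D_0$ and $D_\infty$ are the two smoothings, and its value on a framed $c$-component unlink is a power of $v$ times $(\delta+1)^c$. The Kauffman skein of the annulus over $\F$ has a basis $\{y_\lambda\}$, indexed by partitions and built from the idempotents of Beliakova and Blanchet \cite{BB}. Zhong and Lu \cite{ZhongLu} showed that these are eigenvectors of the meridian map with pairwise distinct eigenvalues; see also \cite[Section 2.1]{MortonRyder}.

\begin{theorem}
For every framed knot $K$ and partition $\lambda$ there is an element $a\in\Z[v^{\pm1},s^{\pm1}]$ with $Y(K*y_\lambda)=a\,Y(U*y_\lambda)$.
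\end{theorem}

\begin{proof}
Each smoothing adds at most one component, and $z(\delta+1)\in R$, so the proof of Lemma~\ref{bound} works for $Y$. Properties (a)--(c) are unchanged. Hence $T_Ky_\lambda=ay_\lambda$ and $Y(K*y_\lambda)=aY(U*y_\lambda)$ for some $a\in\F$. If $Y(U*y_\lambda)\ne0$ then the proof of Theorem~\ref{main} shows that $a\in R$. Otherwise both sides vanish and there is nothing to prove.
\end{proof}

\end{document}
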